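\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\con}{{}^{\smallfrown}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ct}{2^{<\nn}}
\newcommand{\spw}{\mathrm{SP_w}}
\newcommand{\sg}{\sigma}

\begin{document}

\title{An elementary proof of Dodos' theorem on antichains of spreading models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[1]{2020 \textit{Mathematics Subject Classification}: 46B06, 46B20.}

\begin{abstract}
P. Dodos proved that a separable Banach space with uncountably many
inequivalent spreading models generated by weakly-null sequences contains a
basic sequence, indexed by the Cantor tree, whose branches are weakly-null and
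generate pairwise incomparable spreading models. We give a short,
self-contained proof. It uses neither descriptive set theory nor the structure
theory of the set of spreading models.
\end{abstract}


\section{Introduction}

For a separable Banach space $X$, let $\spw(X)$ consist of the equivalence
classes of spreading models of seminormalized weakly-null sequences in $X$,
ordered by domination. G. Androulakis, E. Odell, Th. Schlumprecht and
N. Tomczak-Jaegermann \cite{AOST} proved that countable subsets of $\spw(X)$
have upper bounds. B. Sari \cite{Sa} went on to show that if $\spw(X)$ has a
strictly increasing sequence of length $\omega$, then it has one of length
$\omega_1$. S. J. Dilworth, E. Odell and Sari \cite[Problem 1.13]{DOS} asked
whether an uncountable $\spw(X)$ always contains an uncountable antichain or a
strictly monotone sequence of length $\omega_1$. P. Dodos \cite{D} answered
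this with a much stronger theorem, and our purpose is to prove his theorem by
elementary means.

Two definitions from \cite{D} are needed for the statement. A seminormalized
basic sequence $(x_n)_n$ is \textit{$C$-Schreier spreading} if
$(x_{n_i})_{i=0}^k$ and $(x_{m_i})_{i=0}^k$ are $C$-equivalent whenever
$k\leq n_0<\dots<n_k$ and $k\leq m_0<\dots<m_k$. The bijection
$\varphi:\ct\to\nn$ lists the Cantor tree level by level, and each level in
lexicographical order.

\begin{thm}[{\cite[Theorem 1]{D}}]
\label{t1} Suppose that $X$ is a separable Banach space and $\spw(X)$ is
uncountable. Then $X$ contains a family $(x_t)_{t\in\ct}$ with the following
properties.
\begin{enumerate}
\item[(1)] The sequence $(x_{t_n})_n$, where $t_n=\varphi^{-1}(n)$, is
seminormalized and Schauder basic.
\item[(2)] Each branch $(x_{\sg|n})_n$, $\sg\in 2^\nn$, is weakly-null and
$2$-Schreier spreading.
\item[(3)] If $\sg,\tau\in 2^\nn$ are distinct, then a spreading model
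generated by a subsequence of $(x_{\sg|n})_n$ and one generated by a
subsequence of $(x_{\tau|n})_n$ are never comparable under domination.
\end{enumerate}
\end{thm}

The spreading models of the branches give the following at once.

\begin{cor}[{\cite[Corollary 2]{D}}]
\label{c1} If $X$ is separable and $\spw(X)$ is uncountable, then $\spw(X)$ has
an antichain of cardinality $2^{\aleph_0}$.
\end{cor}

As reported in \cite{D}, V. Ferenczi and C. Rosendal \cite{FR} obtained
Corollary \ref{c1} independently for spaces with separable dual. Sari and
K. Tyros \cite{ST} extended it to spreading models of higher order, after
extending the results of \cite{AOST} and \cite{Sa} to that setting. The only
earlier proof of Theorem \ref{t1} that we know of is the original one. It codes
$\spw(X)$ by an analytic set, using Pe{\l}czy\'nski's universal basis and a
theorem of Rosenthal on Ces\`aro summability. It then finds a perfect antichain
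by combining Sari's theorem, Galvin's partition theorem, and the $F_\sigma$
cases of the theorems of Silver and of Harrington and Shelah. Finally it
returns to $X$ through the Yankov--von Neumann uniformization theorem.

None of these results is used here. There are three reasons for this.

First, if spreading models are computed along one fixed ultrafilter, then they
depend subadditively on the generating sequence. The sequences dominated by a
given one therefore form a linear subspace. This lets finite linear
combinations do the work of the infinite sums in \cite{AOST} and \cite{Sa}.

Second, we do not look for a perfect antichain. A set of sequences in which no
nonempty open set lies entirely below another is enough, and it need not be
complete or definable.

Third, the tree is built directly from such a set. A single inequality imposed
at each node makes the tree basic and its branches Schreier spreading. The
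branches are then automatically weakly-null, because a branch that is not would
dominate all the others.

Several ingredients are borrowed. The seminorms of \S 3 describe the classical
extension of $X$ by a spreading model \cite{BS,BL}, written with iterated limits
as in the theory of types of Krivine and Maurey \cite{KM}. Condensation points,
and the separation of open sets level by level as in Mycielski's theorem
\cite{M}, are used in the proof of \cite[Lemma 4]{D}. Strictly increasing
sequences are also a dividing line in \cite{DOS} and \cite{D}. The linear
argument in Lemma \ref{l3} is modelled on the uniform boundedness principle,
and the proof of basicity on Mazur's argument. We do not treat the separate
results on chains in \cite[Theorem 3]{D}.

In \S 2 we prove a lemma on quasi-orders, and in \S 3 we introduce the
seminorms. Theorem \ref{t1} is proved in \S 4.
\medskip

\noindent \textbf{Notations.} Scalars are real and $\nn=\{0,1,2,\dots\}$. We
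write $|t|$ for the length of a finite sequence $t$, $\sqsubset$ for proper
extension, $\con$ for concatenation, and $\sg|n$ for the first $n$ terms of
$\sg\in 2^\nn$. For a finite sequence $a$ of scalars, $\|a\|_1=\sum_i|a_i|$ and
$\|a\|_\infty=\max_i|a_i|$. Two sequences are $C$-equivalent if each
$C$-dominates the other. A sequence $(y_n)_n$ \textit{generates} the spreading
model $(e_n)_n$ if, for all scalars $a_0,\dots,a_k$, the norm
$\|\sum_{i=0}^k a_iy_{n_i}\|$ tends to $\|\sum_{i=0}^k a_ie_i\|$ as
$n_0\to\infty$ with $n_0<\dots<n_k$. A free ultrafilter $\uu$ on $\nn$ is fixed
throughout.


\section{Quasi-orders on second countable spaces}

Let $\leq$ be a quasi-order (a reflexive and transitive relation) on a
topological space $S$. Points $u,v$ are \textit{equivalent} if $u\leq v\leq u$,
and $u<v$ means that $u\leq v$ and $v\nleq u$. We call a nonempty set
$A\subseteq S$ \textit{mixed} if, for any nonempty relatively open sets
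$U,V\subseteq A$, there are $u\in U$ and $v\in V$ with $u\nleq v$.

\begin{lem}
\label{l1} Suppose that $S$ is second countable, has uncountably many
equivalence classes, and contains no strictly increasing infinite sequence.
Then $S$ has a mixed subset.
\end{lem}
\begin{proof}
Call a point \textit{low} if uncountably many classes lie above it. If no point
is low, let $B$ contain one point from each class. Otherwise, as there is no
strictly increasing infinite sequence, there is a low point $y$ such that no
$z>y$ is low. In that case let $B$ contain one point from each class strictly
above $y$. Either way, $B$ is uncountable and each of its points lies below only
countably many points of $B$.

Let $A$ be obtained from $B$ by deleting all countable relatively open subsets
of $B$. By second countability only countably many points are deleted. So $A$
is nonempty, and each nonempty relatively open $V\subseteq A$ is uncountable.
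No $u\in A$ can lie below every point of such a $V$. Hence $A$ is mixed.
\end{proof}


\section{Coding spreading models by seminorms}

Let $X$ be a separable Banach space and $W$ the vector space of all weakly-null
sequences in $X$. For $y=(y_n)_n\in W$, $w\in X$ and $a=(a_0,\dots,a_k)$, put
\[ N_y(w,a)=\lim_{n_0\to\uu}\cdots\lim_{n_k\to\uu}
\Big\|w+\sum_{i=0}^k a_iy_{n_i}\Big\|, \]
and put $N_y(w,\varnothing)=\|w\|$. The limits exist because $y$ is bounded.
For every scalar $\lambda$ we have
\begin{equation}
\label{e1} N_y(w,\lambda\con a)=\lim_{n\to\uu}N_y(w+\lambda y_n,a).
\end{equation}
We abbreviate $N_y(a)=N_y(0,a)$ and $\nu(y)=N_y((1))=\lim_{n\to\uu}\|y_n\|$. If
$y$ generates a spreading model $(e_n)_n$, then $N_y(a)=\|\sum_i a_ie_i\|$.

\begin{fact}
\label{f1} Let $y,z\in W$, $w\in X$ and $a\in\rr^k$.
\begin{enumerate}
\item[(a)] $N_y$ is a seminorm on $X\times\rr^k$, and
$N_y(w,a)\leq\|w\|+\nu(y)\|a\|_1$.
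\item[(b)] $y\mapsto N_y(a)$ is a seminorm on $W$, and
$|N_{y+z}(w,a)-N_y(w,a)|\leq N_z(a)$.
\item[(c)] Replacing entries of $a$ by $0$ does not increase $N_y(w,a)$. In
particular, $N_y(w,a)\geq\|w\|$ and $N_y(a)\geq\nu(y)\|a\|_\infty$.
\end{enumerate}
\end{fact}
\begin{proof}
Parts (a) and (b) follow by taking limits in the triangle inequality. By (a),
the function $w\mapsto N_y(w,a)$ is convex and continuous, and so it is weakly
lower semicontinuous. Since $y$ is weakly-null, \eqref{e1} gives
\[ N_y(w,0\con a)=N_y(w,a)\leq\lim_{n\to\uu}N_y(w+\lambda y_n,a)
=N_y(w,\lambda\con a). \]
This proves (c) for the first entry. For the later entries it follows from
\eqref{e1} by induction on the position of the entry.
\end{proof}

For $y,z\in W$ write $y\leq z$ if there is a constant $C$ with
$N_y(a)\leq CN_z(a)$ for all finite sequences $a$. This is a quasi-order. By
Fact \ref{f1}(b),
\begin{equation}
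\label{e2} \{y\in W: y\leq z\}\ \text{ is a linear subspace of $W$ for every }
z\in W.
\end{equation}
We shall work in the set
\[ S=\{y\in W: 1<\nu(y)<2\}, \]
with the weakest topology that makes all the functions $y\mapsto N_y(w,a)$
continuous. For $y\in S$ the seminorm $N_y$ is $2$-Lipschitz with respect to the
norm $\|w\|+\|a\|_1$ on $X\times\rr^k$. So the same topology is obtained if, for
each $k$, the pair $(w,a)$ ranges only over a countable dense subset of
$X\times\rr^k$. Thus $S$ is second countable.

The next lemma will provide the vectors of the tree.

\begin{lem}
\label{l2} Let $y\in S$, $m\in\nn$ and $\ee>0$, and let $K\subseteq X$ be
compact. There are $x\in X$ with $1<\|x\|<2$ and an open neighbourhood $O$ of
$y$ in $S$ such that
\[ |N_u(w+\lambda x,a)-N_u(w,\lambda\con a)|\leq\ee \]
for all $u\in O$, $w\in K$, $\lambda\in[-1,1]$ and $a\in[-1,1]^k$ with
$0\leq k\leq m$.
\end{lem}
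\begin{proof}
Put $g_{u,x}(w,\lambda,a)=N_u(w+\lambda x,a)-N_u(w,\lambda\con a)$. If $u\in S$
and $\|x\|<2$, this function is $4$-Lipschitz, for the norm
$\|w\|+|\lambda|+\|a\|_1$, on each of the compact sets
$K\times[-1,1]\times[-1,1]^k$, $k\leq m$. Choose a finite $\ee/8$-net in each of
these sets, and let $F$ be the union of the nets.

As $n\to\uu$, we have $\|y_n\|\to\nu(y)\in(1,2)$, and $g_{y,y_n}\to0$ pointwise
by \eqref{e1}. Hence some $x=y_n$ satisfies $1<\|x\|<2$ and $|g_{y,x}|<\ee/2$ on
$F$. Take $O=\{u\in S: |g_{u,x}|<\ee/2 \text{ on } F\}$.
\end{proof}


\section{Proof of Theorem \ref{t1}}

From now on $\spw(X)$ is uncountable. Every seminormalized weakly-null sequence
has a scalar multiple in $S$, so $(S,\leq)$ has uncountably many equivalence
classes.

\begin{lem}
\label{l3} The space $S$ has a mixed subset.
\end{lem}
\begin{proof}
By Lemma \ref{l1} we may assume that $S$ contains a strictly increasing sequence
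$y^0<y^1<\cdots$. We show that $A=S\cap\mathrm{span}\{y^n:n\in\nn\}$ is mixed.

Let $U,V\subseteq A$ be nonempty and relatively open, and pick $u\in U$ and
$v\in V$. By \eqref{e2}, $v\leq y^n$ for some $n$. By Fact \ref{f1}(b),
$u'=u+\delta y^{n+1}$ belongs to $U$ if $\delta>0$ is small enough. If both
$u\leq v$ and $u'\leq v$, then \eqref{e2} gives
$y^{n+1}=(u'-u)/\delta\leq v\leq y^n$, which is false. So $u\nleq v$ or
$u'\nleq v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix a mixed set $A\subseteq S$. Put $\ee_t=2^{-\varphi(t)-3}$, so that
$\sum_{t\in\ct}\ee_t=1/4$. We construct vectors $x_t\in X$ and nonempty
relatively open sets $U_t\subseteq A$, for $t\in\ct$, with the following
properties. Here $K_t$ denotes the compact set
$\{\sum_{\varphi(s)<\varphi(t)}b_sx_s: |b_s|\leq1\}$, and $K_\varnothing=\{0\}$.
\begin{enumerate}
\item[(P1)] $1<\|x_t\|<2$, and $U_t\subseteq U_s$ whenever $s\sqsubset t$.
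\item[(P2)] For all $u\in U_t$, $w\in K_t$, $\lambda\in[-1,1]$ and
$a\in[-1,1]^k$ with $0\leq k\leq|t|$,
\[ |N_u(w+\lambda x_t,a)-N_u(w,\lambda\con a)|\leq\ee_t. \]
\item[(P3)] For any distinct $s,t$ of the same length $m$ there is $a$ such that
$N_u(a)>mN_v(a)$ for all $u\in U_s$ and $v\in U_t$.
\end{enumerate}

Suppose that the levels below $m$ have been constructed. For each $t$ of length
$m$, start with $U_t$ equal to the set attached to the immediate predecessor of
$t$ (or to $A$, if $m=0$). Go through these nodes in lexicographical order. At
the node $t$, apply Lemma \ref{l2} to a point of $U_t$, with $K=K_t$ and
$\ee=\ee_t$. Set $x_t=x$ and replace $U_t$ by $U_t\cap O$. This gives (P1) and
(P2).

Next go through the ordered pairs $(s,t)$ of distinct nodes of length $m$. As
$A$ is mixed, there are $u\in U_s$ and $v\in U_t$ with $u\nleq v$. So there are
$a$ and $r\in\rr$ with $N_u(a)>r>mN_v(a)$. Replace $U_s$ by
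$\{y\in U_s:N_y(a)>r\}$ and $U_t$ by $\{y\in U_t:mN_y(a)<r\}$. Shrinking the
sets of level $m$ preserves whatever has already been arranged. So after
finitely many steps (P3) holds too, and the construction is complete.
\medskip

\noindent\textit{The tree is basic.} Let $b_0,\dots,b_p$ be scalars with
$\max_j|b_j|=1$, and put $w_n=\sum_{j<n}b_jx_{t_j}$ for $0\leq n\leq p+1$. If
$n\leq p$ and $u\in U_{t_n}$, then Fact \ref{f1}(c) and (P2) with
$a=\varnothing$ give
\[ \|w_n\|\leq N_u(w_n,(b_n))\leq\|w_{n+1}\|+\ee_{t_n}. \]
Hence $\|w_n\|\leq\|w_{p+1}\|+1/4$ for all $n\leq p+1$. Taking $j$ with
$|b_j|=1$, we get $1<\|w_{j+1}-w_j\|\leq2\|w_{p+1}\|+1/2$, that is,
$\|w_{p+1}\|>1/4$. Therefore $\|w_n\|\leq2\|w_{p+1}\|$ for all $n$. Together
with (P1), this proves (1).
\medskip

\noindent\textit{The branches are Schreier spreading.} Given $\sg\in2^\nn$,
choose $u^m\in U_{\sg|m}$ for each $m$, and define
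\[ N_\sg(w,a)=\lim_{m\to\uu}N_{u^m}(w,a),\qquad N_\sg(a)=N_\sg(0,a). \]
Since $u^m\in U_{\sg|n}$ for all $m\geq n$, the inequality in (P2) holds with
$N_\sg$ in place of $N_u$ at every node $t=\sg|n$. By Fact \ref{f1}, replacing
entries of $a$ by $0$ does not increase $N_\sg(a)$, and
\begin{equation}
\label{e3} \|a\|_\infty\leq N_\sg(a)\leq2\|a\|_1.
\end{equation}

Let $k\leq n_0<\dots<n_k$, and let $a=(a_0,\dots,a_k)$ satisfy
$\|a\|_\infty=1$. For $0\leq j\leq k+1$ put
\[ d_j=N_\sg\Big(\sum_{i<j}a_ix_{\sg|n_i},\,(a_j,\dots,a_k)\Big). \]
Then $d_0=N_\sg(a)$ and $d_{k+1}=\|\sum_{i\leq k}a_ix_{\sg|n_i}\|$. For
$j\leq k$, the vector $\sum_{i<j}a_ix_{\sg|n_i}$ lies in $K_{\sg|n_j}$, and
$(a_{j+1},\dots,a_k)$ has length at most $n_j$. So (P2) at the node $\sg|n_j$
gives $|d_{j+1}-d_j|\leq\ee_{\sg|n_j}\leq2^{-n_j-3}$. Summing over $j$ and using
homogeneity, we obtain for every $a\in\rr^{k+1}$
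\begin{equation}
\label{e4} \bigg|\,\Big\|\sum_{i=0}^ka_ix_{\sg|n_i}\Big\|-N_\sg(a)\bigg|
\leq2^{-n_0-2}\|a\|_\infty\leq\tfrac14N_\sg(a).
\end{equation}
Thus $(x_{\sg|n})_n$ is $5/3$-Schreier spreading, and hence $2$-Schreier
spreading. Moreover, \eqref{e4} shows that every subsequence of $(x_{\sg|n})_n$
generates the spreading model whose norm is $a\mapsto N_\sg(a)$.
\medskip

\noindent\textit{The spreading models are incomparable.} Let $\sg\neq\tau$. For
every large $m$ we have $\sg|m\neq\tau|m$. So (P3) provides $a$, necessarily
nonzero, for which $N_\sg(a)\geq mN_\tau(a)$. Here $N_\tau(a)>0$ by \eqref{e3}.
Hence $N_\sg$ is not dominated by $N_\tau$. Since $\sg$ and $\tau$ may be
interchanged, (3) follows.
\medskip

\noindent\textit{The branches are weakly-null.} Suppose that $(x_{\sg|n})_n$ is
not weakly-null. Then there are $\delta>0$ and $x^*\in X^*$ of norm one with
$x^*(x_{\sg|n})\geq\delta$ for infinitely many $n$. Using these indices in
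\eqref{e4}, we see that $N_\sg(a)\geq\delta\|a\|_1$ whenever the entries of $a$
are all nonnegative or all nonpositive. For arbitrary $a$, replace either its
positive or its negative entries by $0$, so as to keep at least half of
$\|a\|_1$. With \eqref{e3}, this gives
\[ N_\sg(a)\geq\frac{\delta}{2}\|a\|_1\geq\frac{\delta}{4}N_\tau(a) \]
for every $\tau\in2^\nn$, contrary to the incomparability just shown. This
establishes (2), and with it the theorem.
\end{proof}


\end{document}
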